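\documentclass{amsart}

\title[Geography and fundamental groups of Stein fillings]{Mapping class group relations and the Stein fillings of a single contact 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem*{thm_1}{Theorem \ref{thm_geography}}
\newtheorem*{cor_1}{Corollary \ref{cor_forms}}
\newtheorem*{thm_2}{Theorem \ref{thm_groups}}
\newtheorem*{cor_2}{Corollary \ref{cor_rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
We show that the Stein fillings of one contact 3-manifold can fill out the whole open sector between the Noether and Bogomolov--Miyaoka--Yau lines. There is a Brieskorn homology sphere whose canonical contact structure has the following property: for every $\varepsilon>0$, all but finitely many pairs with $e+\sigma\equiv 1\pmod 4$ and $-\frac35+\varepsilon\le\sigma/e\le\frac13-\varepsilon$, $e>0$, are the Euler characteristic and signature of a simply connected Stein filling. For each finitely presented group $G$ we also construct a contact 3-manifold whose Stein fillings have as fundamental groups exactly the finitely presented quotients of $G$, each quotient occurring throughout the same sector.
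\end{abstract}

\maketitle

\section{Introduction}

By work of Giroux \cite{gi}, Loi and Piergallini \cite{lp}, and Akbulut and Ozbagci \cite{ao}, Stein fillings of contact 3-manifolds are described by factorizations of mapping classes into positive Dehn twists. Relations in the mapping class group thus become operations on fillings. This gives an approach to the \emph{geography problem}, which asks for the set of pairs $(e(X),\sigma(X))$ as $X$ runs over the Stein fillings of a given $(M,\xi)$, and to the companion problem of finding the groups $\pi_1(X)$.

Wand \cite{wand} computed the effect of a relation on $e$ and $\sigma$. He observed that $e+\sigma$ modulo $4$ depends only on $(M,\xi)$, and used Wendl's theorem \cite{we} to prove that $e+\sigma$ itself does when $\xi$ is planar. In the planar case the geography is in fact finite \cite{pl,ka}. In general, Stipsicz \cite{st} proved that $2e+3\sigma$ is bounded below. Baykur and Van Horn-Morris \cite{bv1,bv2} showed that the geography can nevertheless be infinite, by constructing sequences of fillings with $e\to\infty$ and $\sigma\to-\infty$; see also \cite{dkp,bmv}.

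This paper is concerned with how large the geography can be. The natural standard is that of minimal complex surfaces of general type, which lie between the Noether line and the Bogomolov--Miyaoka--Yau (BMY) line. In the $(e,\sigma)$-plane these lines have slopes $-\frac35$ and $\frac13$. For $\varepsilon>0$ put
\[
\mathcal S_\varepsilon=\Big\{(e,\sigma)\in\Z^2 \ \Big|\ e>0,\ \ -\tfrac35+\varepsilon\le \sigma/e\le\tfrac13-\varepsilon\Big\}.
\]
Call a pair \emph{admissible} for a Stein fillable $(M,\xi)$ if its sum $e+\sigma$ is congruent modulo $4$ to that of the Stein fillings. We prove:

\begin{thm_1}
There is $g_0$ such that the following holds for every $g\ge g_0$ and all $r$ sufficiently large in terms of $g$. Let $(M,\xi)$ be the link of $x^2+y^{2g+1}+z^r=0$ with its canonical contact structure. For every $\varepsilon>0$, all but finitely many admissible pairs in $\mathcal S_\varepsilon$ are realized by simply connected Stein fillings of $(M,\xi)$ with odd intersection form.
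\end{thm_1}

The contact manifold does not depend on $\varepsilon$. The upper slope cannot be increased unless the symplectic BMY conjecture is false (Section \ref{sec_comparisons}). When the link is a homology sphere, the theorem takes the following form.

\begin{cor_1}
Suppose in addition that $r$ is prime to $4g+2$. For every $\varepsilon>0$, all but finitely many of the forms $a\langle1\rangle\oplus b\langle-1\rangle$ with $a$ even and $(\frac12+\varepsilon)a\le b\le(4-\varepsilon)a$ are intersection forms of simply connected Stein fillings of $(M,\xi)$.
\end{cor_1}

For fundamental groups we can prescribe the answer exactly.

\begin{thm_2}
For every finitely presented group $G$ there is a closed contact 3-manifold whose Stein fillings have as fundamental groups precisely the finitely presented quotients of $G$. For each such quotient $H$ and each $\varepsilon>0$, all but finitely many admissible pairs in $\mathcal S_\varepsilon$ are realized by Stein fillings with fundamental group $H$.
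\end{thm_2}

\begin{cor_2}
A collection of finitely presented groups is realized by Stein fillings of a single contact 3-manifold if and only if the ranks of its members are bounded.
\end{cor_2}

The starting point is an idea of Baykur, Korkmaz and Monden \cite{bkm} and of \cite{bv1}: a multitwist of total exponent zero is a product of boundedly many commutators, however large its exponents. We use it to insert arbitrarily large Lefschetz fibrations into fillings of the boundary of a product of two surfaces, with one factor as fiber. The fibrations we insert come from Hirzebruch's surfaces near the BMY line \cite{hi}, and their genus grows as $\varepsilon\to0$. To remove this dependence on $\varepsilon$, we exchange the roles of the two factors. The large genus then belongs to the base, and can be traded for a long monodromy on a fixed page.

Sections \ref{sec_mcg} and \ref{sec_lef} contain the relations and the Stein cobordisms that we need. In Section \ref{sec_sig} we compute signatures. Section \ref{sec_geography} treats geography and Section \ref{sec_groups} fundamental groups. In Section \ref{sec_comparisons} we compare the results with known restrictions and say what is left open.

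\section{Mapping class groups and relations}\label{sec_mcg}

Let $\Sigma=\Sigma_{g,b}$ be a compact oriented surface of genus $g$ with $b$ boundary components, and $\Gamma_\Sigma$ its mapping class group, with the boundary fixed pointwise. Mapping classes of subsurfaces are extended by the identity. We write $\tau_\alpha$ for the right-handed twist about $\alpha$, and $\tau_\partial$ for the product of the twists about all boundary components. The element $\tau_\partial$ is central. Our commutator convention is $[x,y]=xyx^{-1}y^{-1}$.

A \emph{positive word} is a word in the letters $\tau_\alpha$. It is \emph{allowable} if all its curves are homologically non-trivial. If $\lambda$ is a positive word and $f\in\Gamma_\Sigma$, then $f(\lambda)$ is the word obtained by applying $f$ to each curve. Its product is the conjugate by $f$ of the product of $\lambda$.

We use the lantern relation, which equates a word of length four with a word of length three, and the chain relations \cite{fm}. For a chain of curves $\alpha_1,\alpha_2,\dots$ with regular neighborhood $\Sigma_{g,1}$ or $\Sigma_{g,2}$, these are respectively
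\[
(\tau_{\alpha_1}\cdots\tau_{\alpha_{2g}})^{4g+2}=\tau_\partial
\qquad\text{and}\qquad
(\tau_{\alpha_1}\cdots\tau_{\alpha_{2g+1}})^{2g+2}=\tau_\partial .
\]
The first lemma is well known.

\begin{lem}\label{lem_positive}
Let $\Sigma=\Sigma_{g,b}$ with $g\ge2$ and $b\in\{1,2\}$, and let $f\in\Gamma_\Sigma$. For all large $N$, the class $f\tau_\partial^N$ is the product of a positive word in non-separating curves.
\end{lem}

\begin{proof}
The chain relation expresses $\tau_\partial$ as such a product. Deleting its first letter and conjugating, we express $\tau_\alpha^{-1}\tau_\partial$ as such a product for every non-separating $\alpha$. Twists about non-separating curves generate $\Gamma_\Sigma$ \cite{fm}, and $\tau_\partial$ is central.
\end{proof}

Throughout the paper $\Theta$ denotes a copy of $\Sigma_{1,2}$, with boundary curves $d_1,d_2$ and chain $\alpha=\alpha_1,\alpha_2,\alpha_3$. The word $(\tau_{\alpha_1}\tau_{\alpha_2}\tau_{\alpha_3})^{4m}$ contains the letter $\tau_\alpha$ exactly $4m$ times. For $0\le i\le4m$, move $i$ of these letters to the right-hand end by Hurwitz moves $\tau_\alpha\tau_\beta\rightsquigarrow\tau_{\tau_\alpha(\beta)}\tau_\alpha$. The result is a word $S(m,i)\,\tau_\alpha^i$, where $S(m,i)$ is a positive word of length $12m-i$ in non-separating curves of $\Theta$. By the chain relation,
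\begin{equation}\label{eq_S}
S(m,i)=(\tau_{d_1}\tau_{d_2})^m\,\tau_\alpha^{-i}\quad\text{in }\Gamma_\Theta .
\end{equation}
The word $S(m,2m)$ plays the role of the words used in \cite{bkm,bv1}. What matters here is that for $i>2m$ the total exponent on the right of \eqref{eq_S} is negative. The excess can be used to cancel twisting elsewhere on the surface.

\begin{lem}\label{lem_balance}
Let $\Theta\subset\Sigma$ with $d_1,d_2$ non-separating in $\Sigma$. Let $\gamma_1,\dots,\gamma_s$ be non-separating curves, disjoint from each other and from $\Theta$. There are $f_1,\dots,f_{s+2}\in\Gamma_\Sigma$ with the following property. For any $n_1,\dots,n_s\ge0$, with sum $\nu$, and any $m\ge\nu/2$, there are $x_j\in\Gamma_\Sigma$ such that
\[
\tau_{\gamma_1}^{n_1}\cdots\tau_{\gamma_s}^{n_s}\,S(m,2m+\nu)=[x_1,f_1]\cdots[x_{s+2},f_{s+2}].
\]
\end{lem}

\begin{proof}
Put $\gamma_{s+1}=d_1$, $\gamma_{s+2}=d_2$ and $n_{s+1}=n_{s+2}=m$. Choose $f_j$ with $f_j(\gamma_j)=\alpha$, and put $x_j=\tau_{\gamma_j}^{n_j}$. The twists about $\alpha$ and the $\gamma_j$ commute. So by \eqref{eq_S} the left side is the product of the elements $\tau_{\gamma_j}^{n_j}\tau_\alpha^{-n_j}=[x_j,f_j]$.
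\end{proof}

\begin{prop}\label{prop_absorb}
In the situation of Lemma \ref{lem_balance}, suppose that $\Sigma=\Sigma_{g,2}$ with $g\ge2$. There is $N$ such that for all $n_1,\dots,n_s\ge0$ we have
\[
\tau_\partial^N=\tau_{\gamma_1}^{n_1}\cdots\tau_{\gamma_s}^{n_s}\,\lambda
\]
for some positive word $\lambda$ in non-separating curves.
\end{prop}

\begin{proof}
By Lemma \ref{lem_positive} there are $N_0$ and positive words $R_j,R_j'$ in non-separating curves whose products are $f_j\tau_\partial^{N_0}$ and $f_j^{-1}\tau_\partial^{N_0}$. For any $x$, the positive word $R_j\cdot x(R_j')$ has product $[x,f_j]^{-1}\tau_\partial^{2N_0}$. Take $N=2(s+2)N_0$. Let $\lambda$ be $S(m,2m+\nu)$ followed by the words $R_j\cdot x_j(R_j')$ for $j=s+2,\dots,1$.
\end{proof}

\section{Lefschetz fibrations, open books and cobordisms}\label{sec_lef}

We refer to \cite{gs,et} for background. An allowable word $\lambda$ on a surface $\Sigma$ with boundary determines a Lefschetz fibration $X_{\Sigma,\lambda}$ over the disc. This is a Stein filling of the contact manifold supported by the open book $(\Sigma,\varphi)$, where $\varphi$ is the product of $\lambda$ \cite{lp,ao}. We also write $(\Sigma,\varphi)$ for that contact manifold. The group $\pi_1(X_{\Sigma,\lambda})$ is the quotient of $\pi_1(\Sigma)$ by the curves of $\lambda$. The fundamental group of a page surjects onto that of the 3-manifold, which in turn surjects onto that of any Stein filling.

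Write $M\prec M'$ if there is a cobordism from the contact manifold $M$ to the contact manifold $M'$ made of Weinstein 1- and 2-handles. Attaching it to a Stein filling of $M$ gives a Stein filling of $M'$ \cite{ce}. By Novikov additivity, $(e,\sigma)$ changes by a vector that does not depend on the filling. If $\Sigma'$ is obtained from $\Sigma$ by attaching 1-handles, and $\lambda$ is an allowable word on $\Sigma'$, then
\begin{equation}\label{eq_cob}
(\Sigma,\varphi)\prec(\Sigma',\varphi\lambda).
\end{equation}
Here the 2-handles are attached along the curves of $\lambda$, placed on pages.

We also need Lefschetz fibrations with fiber $B$ over a base $F=\Sigma_{h,1}$. Their monodromy is always taken in $\Gamma_B$, so the part of the boundary swept out by $\partial B$ is trivialized. Two such fibrations can be glued along copies of $B\times I$ in their boundaries. The bases then form a boundary connected sum, and the boundary monodromies multiply. Any product of $h$ commutators is the boundary monodromy of a $B$-bundle over $\Sigma_{h,1}$.

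Let $B$ and $F$ have connected boundary, and give each a Weinstein structure. After rounding corners $B\times F$ is a Weinstein domain, and we denote its contact boundary by $Y(B,F)$. It is supported by the spinal open book with paper $B\times\partial F$ and spine $\partial B\times F$. Baykur and Van Horn-Morris \cite{bv1} (see also the appendix there, and \cite{lvw}) proved that an allowable Lefschetz fibration with bounded fiber and bounded base has a Stein structure, inducing the contact structure supported by the spinal open book on its boundary. They also proved that this contact structure is unique up to isotopy. We use the following case.

\begin{thm}[\cite{bv1}]\label{thm_spinal}
A Lefschetz fibration with fiber $B$ over $F$, with homologically non-trivial vanishing cycles and with boundary monodromy $1\in\Gamma_B$, is a Stein filling of $Y(B,F)$.
\end{thm}

Finally we recall Avdek's Liouville connected sum \cite{av}. Suppose that a surface $P$ with a Weinstein structure is embedded twice, disjointly, as a Liouville hypersurface (the ribbon of a Legendrian graph) in a contact 3-manifold, which may be disconnected. One can then attach the product of $P$ with a 2-dimensional Weinstein 1-handle along neighborhoods of the two copies. The result is a Weinstein cobordism, with one $(k+1)$-handle for each $k$-handle of $P$. The construction has the following properties.
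\begin{enumerate}
\item[(i)] If $P$ is obtained from $P_0$ by attaching 1-handles, the cobordism for $P$ is the cobordism for $P_0$ followed by Weinstein 2-handles.
\item[(ii)] The sum of $(P,\varphi_1)$ and $(P,\varphi_2)$ along pages is $(P,\varphi_1\varphi_2)$; see also \cite{bev}.
\item[(iii)] The sum of $Y(B_1,F)$ and $Y(B_2,F)$ along surfaces $\{\mathrm{pt}\}\times F\subset\partial B_i\times F$ is $Y(B_1\natural B_2,F)$. Indeed, the attached piece is the product of $F$ with the 1-handle joining $B_1$ to $B_2$.
\end{enumerate}

\begin{prop}\label{prop_cobordism}
For each $F=\Sigma_{h,1}$ there is an open book $(\Sigma,\varphi)$, with two binding components, such that $Y(\Sigma_{g,1},F)\prec(\Sigma,\varphi)$ for every $g\ge1$.
\end{prop}

\begin{proof}
Let $T=\Sigma_{1,1}$. The surface $\{\mathrm{pt}\}\times F\subset Y(T,F)$ is the ribbon of a Legendrian graph, namely its skeleton. This graph extends to the 1-skeleton of a contact cell decomposition, whose ribbon is a page of a supporting open book \cite{gi,et}. So $Y(T,F)=(P,\psi)$, where the page $P$ is obtained from $\{\mathrm{pt}\}\times F$ by attaching 1-handles.

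Take $g$ copies of $Y(T,F)$. In each, mark this page and a nearby parallel page, together with the parallel copies of $F$ they contain. For $j<g$, pair the second page in the $j$th copy with the first page in the next. By (iii), summing along the copies of $F$ gives $Y(\Sigma_{g,1},F)$. By (ii), summing along the whole pages gives $(P,\psi^g)$. So (i) shows that
\[
Y(\Sigma_{g,1},F)\prec(P,\psi^g).
\]
The page $P$ does not depend on $g$.

Attach 1-handles to $P$ to obtain a surface $P'$ of genus at least $2$ with two boundary curves $\gamma_1,\gamma_2$. Along $\gamma_1\cup\gamma_2$ glue a connected surface which has two further boundary components and contains $\Theta$ with connected complement. The result $\Sigma$ is obtained from $P$ by attaching 1-handles, and $\gamma_1,\gamma_2,d_1,d_2$ are non-separating in it. Let $\varphi=\tau_\partial^N\in\Gamma_\Sigma$ be given by Proposition \ref{prop_absorb}.

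By Lemma \ref{lem_positive} applied to $P'$, for each $g$ there is $n$ such that $\psi^{-g}(\tau_{\gamma_1}\tau_{\gamma_2})^n$ is the product of an allowable word. By the choice of $\varphi$, so is $(\tau_{\gamma_1}\tau_{\gamma_2})^{-n}\varphi$. Hence so is $\psi^{-g}\varphi$, and \eqref{eq_cob} gives $(P,\psi^g)\prec(\Sigma,\varphi)$.
\end{proof}

\section{Signature and Euler characteristic}\label{sec_sig}

A Lefschetz fibration with fiber $B$, base $F$ and $\ell$ critical points has Euler characteristic $e(B)e(F)+\ell$. For the signature we use the following results of Wand, which build on Endo and Nagami \cite{en}.

\begin{thm}[{\cite[Sections 4 and 5]{wand}}]\label{thm_wand}
\begin{enumerate}
\item Replacing the four twists of a lantern relation by its three twists, in a positive word, changes $(e,\sigma)$ of the Lefschetz fibration by $(-1,1)$.
\item Replacing $\tau_{d_1}\tau_{d_2}$ by $(\tau_{\alpha_1}\tau_{\alpha_2}\tau_{\alpha_3})^4$ changes $(e,\sigma)$ by $(10,-6)$.
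\item All Stein fillings of a contact 3-manifold have the same $e+\sigma$ modulo $4$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are stated in \cite{wand} over the disc. They hold over any base by Novikov additivity, since a substitution replaces a codimension zero piece by another with the same boundary. Note that $(-1,1)$ and $(10,-6)$ generate the lattice
\[
L=\{(e,\sigma)\in\Z^2\mid e+\sigma\equiv0\ (\mathrm{mod}\ 4)\},
\]
since they lie in it and have determinant $\pm4$.

The remaining computations are needed only up to bounded error. Suppose $X$ is obtained by gluing $X_1$ to $X_2$ along a compact 3-manifold $N$ in their boundaries. The correction term in Wall's formula \cite{wall} is the signature of a form on a subquotient of $H_1(\partial N;\R)$, so
\begin{equation}\label{eq_wall}
|\sigma(X)-\sigma(X_1)-\sigma(X_2)|\le b_1(\partial N).
\end{equation}
In particular, gluing two fibrations along $B\times I$ adds signatures up to an error bounded in terms of $B$. Enlarging the fiber from a subsurface $B'$ to $B$, with the same monodromy, glues on the product of the base with $\overline{B\setminus B'}$. This changes the signature by an amount bounded in terms of $B'$, $B$ and the base.

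\begin{lem}\label{lem_S}
We have $\sigma(X_{\Theta,S(m,i)})=-8m+i+O(1)$, with error independent of $m$ and $i$.
\end{lem}

\begin{proof}
The fibration of the word $\tau_\alpha^i$ has $b_2\le i$, and for $i\geq 1$ it contains a chain of $i-1$ spheres of square $-2$. Its signature is therefore $-i+O(1)$. In the same way the word $(\tau_{d_1}\tau_{d_2})^m$ gives $-2m+O(1)$. By Theorem \ref{thm_wand}(2), the word $(\tau_{\alpha_1}\tau_{\alpha_2}\tau_{\alpha_3})^{4m}$ gives $-8m+O(1)$. This word is Hurwitz equivalent to $S(m,i)\tau_\alpha^i$, so the claim follows from \eqref{eq_wall}.
\end{proof}

We next need fibrations near the BMY line whose boundary twisting is small compared with their size. They come from cyclic covers of Hirzebruch's arrangement of elliptic curves \cite{hi}; compare \cite{ru}.

\begin{prop}\label{prop_hirzebruch}
For each $n\ge2$ there is a surface $F_n$ with two boundary curves $\delta_1,\delta_2$, such that for every $k\ge1$ there is a Lefschetz fibration $X_{n,k}$ over $\Sigma_{1,1}$ with fiber $F_n$ and the following properties. It has $kn^5$ vanishing cycles, all non-separating. Its boundary monodromy is $(\tau_{\delta_1}\tau_{\delta_2})^{kn}$, and
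\[
\Big|\sigma(X_{n,k})-\tfrac13k(n^5-4n^3)\Big|\le3 .
\]
\end{prop}

\begin{proof}
Let $\zeta=e^{i\pi/3}$ and $E=\C/\Z[\zeta]$. In $A=E\times E$ consider the curves
\[
T_1=\{y=0\},\quad T_2=\{x=0\},\quad T_3=\{y=x\},\quad T_4=\{y=\zeta x\}.
\]
Since $\zeta$ and $1-\zeta$ are units, any two of them meet only at the origin, and do so transversely. The preimage of $T_j$ under multiplication by $n$ consists of $n^2$ disjoint translates of $T_j$, each containing $n^2$ of the $n^4$ points of $A[n]$.

Let $\widehat A$ be the blow-up of $A$ at $A[n]$, and $D_j$ the proper transform of the preimage of $T_j$. Then $D=D_1+\dots+D_4$ is a disjoint union of $4n^2$ tori of square $-n^2$, and each exceptional curve meets each $D_j$ once. The class of $D_1-D_2+D_3-D_4$ is the pullback of $n^2(T_1-T_2+T_3-T_4)$, so it is divisible by $n$. As $\mathrm{Pic}^0$ is divisible, there is a cyclic cover $Z\to\widehat A$ of degree $n$, totally ramified along $D$ and unramified elsewhere \cite{bhpv}. The surface $Z$ is smooth, because $D$ is.

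Let $K$ be the canonical class of $\widehat A$. We have $e(\widehat A)=n^4$, $K^2=-n^4$, $K\cdot D=4n^4$ and $D^2=-4n^4$. Hence
\[
e(Z)=n^5,\qquad c_1^2(Z)=n\big(K+(1-\tfrac1n)D\big)^2=3n^5-4n^3,
\]
and $\sigma(Z)=\frac13(c_1^2-2e)=\frac13(n^5-4n^3)$.

Let $f\colon Z\to E$ be induced by $(x,y)\mapsto x+y$. This map restricts to unramified coverings of degrees $1,1,4,3$ on $T_1,\dots,T_4$. So $f$ has no critical points over $D$. Its generic fiber is a cyclic cover of a torus totally ramified at $9n^2$ points, and is connected.

The critical points of $\widehat A\to E$ are the $n^4$ nodes at which an exceptional curve meets the proper transform of a fiber, and none lies on $D$. Thus $f$ has $n^5$ critical points, all non-degenerate. A singular fiber of $\widehat A\to E$ consists of $n^2$ exceptional curves and a torus which meets $D$ in $9n^2-4n^2>0$ points. Each of these curves meets $D$, and so has connected preimage in $Z$. The preimage of each exceptional curve meets that of the torus in $n\ge2$ points. No node separates its fiber, so all vanishing cycles are non-separating. The components of $D_1$ lift to disjoint sections of $f$, of square $-n^2/n=-n$.

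Pull $f$ back by a covering of $E$ of degree $k$, and perturb it to have distinct critical values. The total space has signature $k\sigma(Z)$, and has two disjoint sections of square $-kn$. Let $X_{n,k}$ be the complement of a neighborhood of these sections and of a regular fiber. A section of square $-kn$ contributes the $kn$th power of the corresponding boundary twist to the boundary monodromy. The neighborhood removed has $b_2=3$, so Novikov additivity gives the estimate.
\end{proof}

\section{Geography}\label{sec_geography}

Put
\[
v=(10,-6),\qquad v_n=\big(n^5+8n,\ \tfrac13(n^5-4n^3)-4n\big),
\]
and let $\mathcal C_n\subset\R^2$ be the closed convex cone that they span. The vector $v$ has slope $-\frac35$, and the slope of $v_n$ tends to $\frac13$.

\begin{prop}\label{prop_cone}
Let $F=\Sigma_{7,1}$. For each $n\ge2$ there is a surface $B$ with connected boundary such that every admissible pair in some translate of $\mathcal C_n$ is realized by a Stein filling of $Y(B,F)$.
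\end{prop}

\begin{proof}
Let $\Xi=\Sigma_{3,2}$, with boundary curves $\eta_1,\eta_2$. It contains a lantern relation and a 3-chain relation in which every curve is non-separating. For $K\ge1$, write down each of the four sides of these two relations $K$ times. By Lemma \ref{lem_positive}, this extends to a positive word $V_K$ in non-separating curves whose product is $(\tau_{\eta_1}\tau_{\eta_2})^{N_K}$ for some $N_K\geq0$.

Choose $B$ to contain disjoint copies of $F_n$, $\Xi$ and $\Theta$ whose union has connected complement. Then $\delta_1,\delta_2,\eta_1,\eta_2,d_1,d_2$ are non-separating in $B$. The surface $B$ does not depend on $K$. Given integers $k\ge1$ and $l\ge0$, put
\[
\nu=2kn+2N_K,\qquad m=l+\nu/2 .
\]
Consider the following fibrations with fiber $B$:
\begin{itemize}
\item $X_{n,k}$, with its fiber enlarged to $B$, over $\Sigma_{1,1}$;
\item the fibration of the word $V_K$, over a disc;
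\item the fibration of the word $S(m,2m+\nu)$, over a disc.
\end{itemize}
The product of their boundary monodromies is
\[
(\tau_{\delta_1}\tau_{\delta_2})^{kn}(\tau_{\eta_1}\tau_{\eta_2})^{N_K}S(m,2m+\nu).
\]
By Lemma \ref{lem_balance} this is a product of six commutators. Its inverse is therefore the boundary monodromy of a $B$-bundle over $\Sigma_{6,1}$. Gluing the four pieces gives a Lefschetz fibration $X(k,l,K)$ over $F$, with trivial boundary monodromy and non-separating vanishing cycles. By Theorem \ref{thm_spinal} it is a Stein filling of $Y(B,F)$.

The word $S(m,2m+\nu)$ has length
\[
10m-\nu=10l+8kn+8N_K .
\]
By Lemma \ref{lem_S}, its fibration has signature
\[
-6m+\nu+O(1)=-6l-4kn-4N_K+O(1).
\]
The bundle over $\Sigma_{6,1}$ has $b_2\le12\,b_1(B)$. Combining these facts with Proposition \ref{prop_hirzebruch} and \eqref{eq_wall}, we obtain
\begin{equation}\label{eq_count}
\big|\,(e,\sigma)\big(X(k,l,K)\big)-(w_K+kv_n+lv)\,\big|\le C .
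\end{equation}
Here, writing $|V_K|$ for the length of $V_K$,
\[
w_K=\big(e(B)e(F)+|V_K|+8N_K,\ \ \sigma(X_{B,V_K})-4N_K\big).
\]
The constant $C$ depends only on $n$ and $B$. In particular it does not depend on $K$.

Let $\rho=C+|v_n|+|v|$. Fix $K$ so large that every element of $L$ of norm at most $\rho$ has the form $i(-1,1)+j(10,-6)$ with $|i|,|j|\le K$. Let $p$ be an admissible pair in $w_K+v_n+\mathcal C_n$. By \eqref{eq_count}, it lies within $\rho$ of the pair $q$ of some $X(k,l,K)$. Since $p$ is admissible, $p-q\in L$, so $p-q=i(-1,1)+j(10,-6)$ with $|i|,|j|\le K$.

Perform $|i|$ lantern substitutions and $|j|$ chain substitutions in $V_K$, in the directions given by the signs of $i$ and $j$. The boundary monodromy is unchanged, and the vanishing cycles remain non-separating. By Theorems \ref{thm_spinal} and \ref{thm_wand}, the result is a Stein filling of $Y(B,F)$ realizing $p$.
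\end{proof}

\begin{thm}\label{thm_geography}
There is $g_0$ such that the following holds for every $g\ge g_0$ and all $r$ sufficiently large in terms of $g$. Let $(M,\xi)$ be the link of $x^2+y^{2g+1}+z^r=0$ with its canonical contact structure. For every $\varepsilon>0$, all but finitely many admissible pairs in $\mathcal S_\varepsilon$ are realized by simply connected Stein fillings of $(M,\xi)$ with odd intersection form.
\end{thm}

\begin{proof}
Let $(\Sigma,\varphi)$ be given by Proposition \ref{prop_cobordism} for $F=\Sigma_{7,1}$, and let $g_0$ be one more than the genus of $\Sigma$. For $g\ge g_0$, the surface $\Sigma_{g,1}$ is obtained from $\Sigma$ by attaching 1-handles. Let $c=\tau_{\alpha_1}\cdots\tau_{\alpha_{2g}}$ be the product of the twists about a chain filling $\Sigma_{g,1}$. The Milnor open book of the function $z$ on $M$ is $(\Sigma_{g,1},c^r)$, and it supports $\xi$ \cite{cnp}.

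Choose non-separating curves $\beta_1,\beta_2,\beta_3$ bounding a pair of pants in $\Sigma_{g,1}$. By Lemma \ref{lem_positive} there are $N$ and an allowable word $\lambda$ with
\[
\varphi\,\tau_{\beta_1}\tau_{\beta_2}\tau_{\beta_3}\,\lambda=\tau_\partial^N=c^{(4g+2)N}.
\]
For every $r>(4g+2)N$, \eqref{eq_cob} now gives a cobordism $W$ from $(\Sigma,\varphi)$ to $(M,\xi)$. Its 2-handles include handles along all the $\beta_i$ and all the $\alpha_i$.

Let $X$ be any Stein filling of $(\Sigma,\varphi)$. After the 1-handles of $W$ are attached, the fundamental group is a quotient of $\pi_1(\Sigma_{g,1})$, which is normally generated by the $\alpha_i$. So $X\cup W$ is simply connected. The pair of pants and the cores of the handles along the $\beta_i$ form a sphere of square $-3$, so the intersection form of $X\cup W$ is odd.

Given $\varepsilon$, choose $n$ so that $v_n$ has slope greater than $\frac13-\varepsilon$, and take $B$ from Proposition \ref{prop_cone}. To the fillings of $Y(B,F)$ obtained there, attach the cobordism of Proposition \ref{prop_cobordism} and then $W$. This translates all their pairs $(e,\sigma)$ by one vector, which carries the admissible pairs for $Y(B,F)$ onto those for $(M,\xi)$. So every admissible pair in some translate of $\mathcal C_n$ is realized by a filling of the required kind. The closed sector defining $\mathcal S_\varepsilon$ lies, apart from its vertex, in the interior of $\mathcal C_n$. Hence any translate of $\mathcal C_n$ contains all but finitely many points of $\mathcal S_\varepsilon$.
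\end{proof}

\begin{cor}\label{cor_forms}
Suppose in addition that $r$ is prime to $4g+2$. For every $\varepsilon>0$, all but finitely many of the forms $a\langle1\rangle\oplus b\langle-1\rangle$ with $a$ even and $(\frac12+\varepsilon)a\le b\le(4-\varepsilon)a$ are intersection forms of simply connected Stein fillings of $(M,\xi)$.
\end{cor}

\begin{proof}
Now $M$ is a homology sphere, so the intersection forms of its fillings are unimodular. A simply connected filling with $b_2^+=a$ and $b_2^-=b$ has $(e,\sigma)=(1+a+b,\,a-b)$. The Milnor fiber has $b_2^+=2p_g$, where $p_g$ is the geometric genus of the singularity \cite{du}. So admissibility means $e+\sigma\equiv1\pmod4$, that is, $a$ even. The slopes $\frac13$ and $-\frac35$ correspond to $b/a=\frac12$ and $b/a=4$. Finally, an odd indefinite unimodular form is diagonal.
\end{proof}

\section{Fundamental groups}\label{sec_groups}

We add relations to a fundamental group by conjugating a factorization of $\tau_\partial$, as is done for closed Lefschetz fibrations in \cite{abkp,ko}. The point is that one fiber must serve for all relations. For a surface $P$ with boundary, let $\widehat P$ be the closed surface obtained by capping it with discs.

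\begin{lem}\label{lem_pencil}
Let $\pi$ be the fundamental group of a closed orientable surface of genus at least $1$. There are a surface $P$ with at least two boundary components and an allowable word $Q$ on $P$, with product $\tau_\partial$, such that:
\begin{enumerate}
\item the quotient of $\pi_1(\widehat P)$ by the curves of $Q$ is $\pi$;
\item for each $w\in\pi$ there is a simple closed curve $c\subset P$ such that the further quotient by the curves of $\tau_c(Q)$ is $\pi/\langle\!\langle w\rangle\!\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a complex curve with $\pi_1(C)=\pi$. A high power of an ample line bundle on $C\times\mathbb P^1$ separates 3-jets. It therefore has a section $s_0$ whose zero set has an ordinary cusp, and a section $s_1$ which does not vanish there. Perturb $(s_0,s_1)$ to a Lefschetz pencil. The cusp splits into two critical points whose vanishing cycles $u,u'$ meet transversely once.

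Let $P$ be a regular member of the pencil with discs about the base points removed. Let $Q$ be a monodromy factorization of $\tau_\partial$ containing $\tau_u$ and $\tau_{u'}$. Every component of every member of the pencil contains a base point, so $Q$ is allowable. The blown-up pencil has a section, so the quotient in (1) is $\pi_1(C\times\mathbb P^1)=\pi$. Write $\theta\colon\pi_1(\widehat P)\to\pi$ for the quotient map.

Cut $\widehat P$ along $u$, and cap off with discs $\Delta_1,\Delta_2$ to obtain a closed connected surface $P'$. Then
\[
\pi_1(\widehat P)/\langle\!\langle u\rangle\!\rangle=\pi_1(P')*\langle u'\rangle .
\]
Since $\theta$ kills $u$ and $u'$, it induces a surjection $\pi_1(P')\to\pi$. Choose $\gamma\in\pi_1(P')$ mapping to $w$, and push $\Delta_1$ around a loop which represents $\gamma$ and avoids $\Delta_2$. This defines a homeomorphism of $\widehat P$ fixing $u$. The image $c$ of $u'$ is a simple closed curve meeting $u$ once. In the free product above it is conjugate to $\gamma^{\pm1}u'$, so $\theta(c)$ is conjugate to $w^{\pm1}$. Isotope $c$ into $P$.

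Modulo $c$, the twist $\tau_c$ preserves every conjugacy class. So the curves of $\tau_c(Q)$ are trivial in $\pi/\langle\!\langle w\rangle\!\rangle$. Conversely, with suitable orientations and base point, $\tau_c(u)$ represents $uc$. Killing $u$ and $\tau_c(u)$ therefore kills $c$.
\end{proof}

\begin{prop}\label{prop_quotients}
For every finitely presented group $G$ there are a contact 3-manifold $M_G$ and an epimorphism $\rho\colon\pi_1(M_G)\to G$ with the following property. For every epimorphism $q\colon G\to H$ onto a finitely presented group, $M_G$ has a Stein filling $X_H$ such that $\pi_1(M_G)\to\pi_1(X_H)$ has the same kernel as $q\rho$. In particular $\pi_1(X_H)\cong H$.
\end{prop}

\begin{proof}
Fix an epimorphism $\pi\to G$ from a surface group, and take $P$ and $Q$ from Lemma \ref{lem_pencil}. Let $\gamma_1,\dots,\gamma_s$ be the boundary curves of $P$. Along these curves glue a connected surface $P_1$, which has one further boundary component and contains $\Theta$ with connected complement. Call the result $\Sigma$. The map $H_1(P)\to H_1(\Sigma)$ is injective, so allowable words on $P$ are allowable on $\Sigma$.

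Let $P_0\subset P$ be a planar subsurface bounded by the $\gamma_j$ and one more curve, and put $\Sigma_0=P_0\cup P_1$. This surface has two boundary components. The curves $\gamma_j,d_1,d_2$ are non-separating in it, because $s\ge2$. Collapsing $\Sigma_0$ gives
\[
\pi_1(\Sigma)/\langle\!\langle\pi_1(\Sigma_0)\rangle\!\rangle=\pi_1(\widehat P).
\]
Take $N$ from Proposition \ref{prop_absorb} applied to $\Sigma_0$. Let $z$ be the boundary multitwist of $\Sigma_0$, and put $M_G=(\Sigma,z^{N+1})$.

The kernel of $\pi\to G\to H$ is normally generated by finitely many elements $w_1,\dots,w_l$. Let $c_1,\dots,c_l$ be the corresponding curves from Lemma \ref{lem_pencil}. Each word $\tau_{c_i}(Q)$ has product $\tau_{\gamma_1}\cdots\tau_{\gamma_s}$, since this element is central in $\Gamma_P$. By Proposition \ref{prop_absorb}, there is a positive word $\lambda$ in non-separating curves of $\Sigma_0$ such that
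\[
z^{N+1}=Q\cdot\tau_{c_1}(Q)\cdots\tau_{c_l}(Q)\cdot\lambda\cdot\lambda_0 ,
\]
where $\lambda_0$ is the chain word with product $z$. Let $X_H$ be the resulting Stein filling.

The curves of $\lambda_0$ normally generate $\pi_1(\Sigma_0)$, and those of $\lambda$ lie in $\Sigma_0$. By Lemma \ref{lem_pencil}, the map $\pi_1(\Sigma)\to\pi_1(X_H)$ is therefore the composite
\[
\pi_1(\Sigma)\to\pi_1(\widehat P)\to\pi\to G\to H .
\]
Taking $H=G$ shows that $\pi_1(\Sigma)\to G$ factors through an epimorphism $\rho$ from $\pi_1(M_G)$. The proposition follows, since $\pi_1(\Sigma)\to\pi_1(M_G)$ is onto.
\end{proof}

To exclude all other groups we use a theorem of Christian and Menke.

\begin{thm}[\cite{cm}]\label{thm_menke}
Let $M'$ be obtained from a closed contact 3-manifold $M$ by Legendrian surgery on a knot $\Lambda$ which has been stabilized both positively and negatively. Then every exact filling of $M'$ is obtained from an exact filling of $M$ by attaching a 2-handle along $\Lambda$.
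\end{thm}

In particular, the belt circle of the surgery is null-homotopic in every Stein filling of $M'$.

\begin{thm}\label{thm_groups}
For every finitely presented group $G$ there is a closed contact 3-manifold whose Stein fillings have as fundamental groups precisely the finitely presented quotients of $G$. For each such quotient $H$ and each $\varepsilon>0$, all but finitely many admissible pairs in $\mathcal S_\varepsilon$ are realized by Stein fillings with fundamental group $H$.
\end{thm}

\begin{proof}
Let $M$ be one of the contact manifolds of Theorem \ref{thm_geography}. Extend $\rho$ to $\pi_1(M_G\#M)$ by sending $\pi_1(M)$ to the identity. Since $G$ is finitely presented, the kernel is normally generated by the components of a finite link. Make the link Legendrian, and stabilize each component both positively and negatively. Let $W$ be the trace of Legendrian surgery on it, and $M'$ the resulting contact manifold. Then $\pi_1(W)=G$.

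Let $X$ be a Stein filling of $M'$. Apply Theorem \ref{thm_menke} to each component of the link, regarded as a knot in the result of surgery on the others. It shows that every belt circle is null-homotopic in $X$. The quotient of $\pi_1(M')$ by the belt circles is $\pi_1(W)=G$. Since $\pi_1(M')\to\pi_1(X)$ is onto, the finitely presented group $\pi_1(X)$ is a quotient of $G$.

Conversely, let $H$ be a finitely presented quotient of $G$, and $X'$ a simply connected Stein filling of $M$. The link is null-homotopic in the Stein filling $X_H\natural X'$ of $M_G\#M$. So $(X_H\natural X')\cup W$ is a Stein filling of $M'$ with fundamental group $H$. Its pair $(e,\sigma)$ differs from that of $X'$ by a vector independent of $X'$. Theorem \ref{thm_geography}, applied with $\varepsilon/2$, completes the proof.
\end{proof}

\begin{cor}\label{cor_rank}
A collection of finitely presented groups is realized by Stein fillings of a single contact 3-manifold if and only if the ranks of its members are bounded.
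\end{cor}

\begin{proof}
The rank of the fundamental group of a Stein filling is at most that of its boundary. For the converse, take $G$ free in Theorem \ref{thm_groups}.
\end{proof}

Every finitely presented group embeds in a finitely presented group on two generators. So there is one contact 3-manifold such that every finitely presented group embeds in the fundamental group of one of its Stein fillings.

\section{Comparisons with existing results}\label{sec_comparisons}

Call $s$ a \emph{limit slope} of $(M,\xi)$ if there are Stein fillings $X_i$ with $e(X_i)\to\infty$ and $\sigma(X_i)/e(X_i)\to s$. Planar contact manifolds have no limit slopes, and the fillings constructed in \cite{bv1,bv2} have signatures tending to $-\infty$. For the manifolds of Theorem \ref{thm_geography}, every number in $[-\frac35,\frac13]$ is a limit slope.

Suppose that some contact manifold had a limit slope greater than $\frac13$. Gluing a fixed symplectic cap to the corresponding fillings would give closed symplectic 4-manifolds with $3\sigma>e$ and arbitrarily large signature. These would not be rational or ruled, and so would contradict the symplectic BMY conjecture. The upper end of our interval is therefore optimal if that conjecture holds. At the other end, Stipsicz's inequality \cite{st} shows that limit slopes are at least $-\frac23$. Our construction does not reach slopes below $-\frac35$, and it does not produce arbitrarily large fillings within a bounded distance of the BMY line.

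Akhmedov and Ozbagci \cite{ako} showed that each finitely presented group is the fundamental group of infinitely many exotic Stein fillings of some contact manifold, which depends on the group. Baykur \cite{ba} recently found planar contact manifolds whose fillings have infinitely many fundamental groups; as he notes, in the planar case only finitely many homology groups can occur. Theorem \ref{thm_groups} determines the full set of fundamental groups for the manifolds that it constructs, and Corollary \ref{cor_rank} shows that in general the rank is the only obstruction.

Finally, the fillings in Proposition \ref{prop_quotients} all come from factorizations of one monodromy. Those in Theorem \ref{thm_geography} are built from fibers whose genus grows as $\varepsilon\to0$. We do not know whether a single open book carries all of them, as it would in the planar case by Wendl's theorem.

\end{document}
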